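\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\bp}{\mathbf P}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\ff}{\mathbf F}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\hh}{\hfill q.e.d.\par\medskip}
\title{Curves of Given Degree and Genus over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Halphen-Castelnuovo problem over an arbitrary field $K$. For $K$ algebraically closed, P\u as\u arescu gave a domain $D_1^n$ of pairs $(d,g)$, each of which is the degree and genus of a smooth, irreducible, non-degenerate curve in $\bp^n$. For $n\ge8$ we enlarge this domain, and we prove that the curves exist over every field other than $\ff_2$. The exception is necessary: over $\ff_2$ the domain $D_1^n$ contains infinitely many gaps when $n\equiv1\pmod 3$ and $n\ge184$.
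\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $K$ is any field. A {\it curve over $K$} is a smooth, projective, geometrically integral $K$-scheme of dimension one. It is {\it non-degenerate} in $\bp^n$ if it spans $\bp^n$. We write $x_+=\max(x,0)$.

The starting point of the subject is Castelnuovo's bound (see [H], and [Ra1] for positive characteristic). The function $\pi_0$ is recalled in section 2.

\st{Theorem 1.1 (Castelnuovo).}{\it The degree and genus of a non-degenerate curve in $\bp^n$, $n\ge3$, satisfy $d\ge n$ and $g\le\pi_0(d,n)\le d^2/(2n-2)$.}

\medskip
Not all pairs allowed by this bound occur. The Halphen-Castelnuovo problem asks which ones do, and it makes sense over every field.

\st{Definition 1.2.}{\it A pair $(d,g)$ with $d\ge n$, $g\ge0$ is a {\bf $K$-gap} in $\bp^n$ if no non-degenerate curve $C\subset\bp^n_K$ has degree $d$ and genus $g$.}

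\medskip
Over the complex numbers the problem was solved by Gruson and Peskine for $n=3$ ([GP]), by Rathmann for $n=4,5$ ([Ra2]), and by Ciliberto for $n=6$ and, up to finitely many pairs, for $n=7$ ([Ci]). For arbitrary $n$, large ranges without gaps were found by Ciliberto and Sernesi ([CS], [Ci]). P\u as\u arescu completed these ranges in small degree. He defined a domain $D_1^n$, whose upper boundary is roughly $g=3d^2/8n$, and obtained the following result.

\st{Theorem 1.3 ([P], Main Theorem).}{\it If $K$ is algebraically closed of characteristic zero and $n\ge4$, then $D_1^n$ contains no $K$-gap.}

\medskip
The proof in [P] is for $n\ge8$, the other cases being known before. Section 4 of [P] indicates how to extend it to algebraically closed fields of any characteristic.

The curves in these works are general members of linear systems. Over a finite field a very ample system may have no smooth member at all. The Bertini theorems of Poonen [Po] and of Erman and Wood [EW] require a sufficiently high twist of the system, and that of Ballico [Ba] requires a field which is large in terms of the degree. Here both the field and the class of the curve are prescribed.

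We show that, for $n\ge8$, Theorem 1.3 nevertheless holds over every field $K\ne\ff_2$, and in a larger domain. We also show that it is false over $\ff_2$. The precise statements are in the next section.

\section{The functions $G_m$; the domains $D_1^n$ and $\mathcal D^n$; the Main Theorem}

Let $n\ge8$ and $k=\fl{n/3}$. We first recall the definitions of [P]. For integers $\gamma\ge0$ and $M$ put
$$\varepsilon=d-1-M(n+\gamma-1),\qquad P=\binom M2(n+\gamma-1)+M(\varepsilon+\gamma).$$
Then
\begin{align*}
\pi_\gamma(d,n)&=P+\fl{(\gamma-n+2+\varepsilon)/2}_+, &&\text{with } M=\Big\lfloor\frac{d-1}{n+\gamma-1}\Big\rfloor,\\
\alpha_\gamma(d,n)&=P+\fl{(\gamma-n+1+\varepsilon)/2}, &&\text{with } M=\Big\lfloor\frac{d-1-\fl{(n-\gamma)/2}}{n+\gamma-1}\Big\rfloor.
\end{align*}
If $n\equiv0,1\pmod3$, let $A(d,n)=\pi_k(d,n)$. If $n\equiv2\pmod3$, let $A(d,n)=P+(\varepsilon-n+1)_+$, with $\gamma$ and $M$ as for $\pi_k$. The domain $D_1^n$ is given by
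$$0\le g\le\begin{cases}\pi_0(d,n),&n\le d\le2n,\\ \alpha_{\lceil n/3\rceil}(d,n),&2n<d<d_1(n),\\ A(d,n),&d\ge d_1(n),\end{cases}$$
where $d_1(n)>2n$ is an explicit function of order $n^{3/2}$ ([P], (2.6)).

For $m=2r+\kappa\ge3$, $\kappa\in\{0,1\}$, we {\it define}
\begin{equation}
G_m(h,s)=\tfrac12\big((m-1)(d-hm)+s\,r(r+\kappa)\big)-m+1.\tag{2.1}
\end{equation}
This is an integer when $m$ is odd. We have
\begin{gather}
\begin{aligned}2G_m(h,s)-2G_m(h,s-1)&=r(r+\kappa),\\ 2G_m(h,s)-2G_m(h+1,s+3)&=r(r+\kappa)-2r\ge0,\end{aligned}\tag{2.2}\\
2G_m(h,s)-2G_{m-1}(h,s)=d-2h(m-1)+sr-2.\tag{2.3}
\end{gather}
Put $s_0=3k+5-n\in\{3,4,5\}$ and
$$\Gamma_m=\begin{cases}G_m(k+2,6),&\text{if $s_0=3$ and $m$ is even},\\ G_m(k+1,s_0),&\text{otherwise}.\end{cases}$$
In particular $\Gamma_3=d-n$ and $\Gamma_4=(3d-4n+2)/2$. Our domain is
\begin{equation}
\mathcal D^n:\qquad d\ge n,\quad 0\le g\le\max_{m\ge3}\Gamma_m.\tag{2.4}
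\end{equation}

\st{Lemma 2.1.}{\it $\mathcal D^n$ contains $D_1^n$. It also contains all pairs with $d>2n$ and $0\le g\le A(d,n)$.}

\st{Proof.} For $d\le2n$, $\pi_0(d,n)$ equals $\Gamma_3$ or $\Gamma_4$. Let $d>2n$, so that $M\ge1$ in the definitions of $A$ and $\alpha_{\lceil n/3\rceil}$. At $(h,s)=(\gamma+1,3\gamma+5-n)$ one computes
\begin{equation}
G_{2M+1}=P,\quad G_{2M+2}=P+\tfrac12(\gamma-n+2+\varepsilon),\quad G_{2M+3}=P+\varepsilon-n+1.\tag{2.5}
\end{equation}
So $A(d,n)\le\max\Gamma_m$ and, by (2.2), $\alpha_{\lceil n/3\rceil}(d,n)\le\Gamma_{2M+2}$.\hh

For example, for $n=8$ and $d=60$ the domain $D_1^8$ stops at $g=162$, whereas $\Gamma_{13}=177$.

\st{MAIN THEOREM.}{\it Let $n\ge8$ and let $K$ be any field other than $\ff_2$. Every $(d,g)\in\mathcal D^n$ is the degree and genus of a smooth, geometrically integral, non-degenerate curve in $\bp^n_K$.}

\medskip
The remaining field behaves differently.

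\st{Theorem 2.2.}{\it i) If $n=3k+1\ge184$, then for infinitely many $d$ the pair $(d,\pi_k(d,n)-28)\in D_1^n$ is an $\ff_2$-gap.

ii) There is an absolute constant $d_0$ such that, for $n\ge8$ and $n\not\equiv1\pmod3$, the domain $\mathcal D^n$ contains no $\ff_2$-gap with $d\ge d_0$.}

\medskip
Hence, for all large $n$, the domain $D_1^n$ contains a $K$-gap if and only if $K=\ff_2$ and $n\equiv1\pmod3$. The Main Theorem is proved in section 3, and Theorem 2.2 in section 4.

\section{The proof of the Main Theorem}

\subsection{Methods}

As in [Ci] and [P], the curves lie on rational surfaces ruled by conics. The genus is adjusted by sums of squares, an idea of Gruson and Peskine [GP]. We use only conic bundles $uw=\phi v^2$ with $\deg\phi\le7$, and we reach the lower genera by an explicit projection from larger spaces (subsection 3.2). The divisor classes are chosen in subsection 3.3.

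The main difficulty is to find a smooth member defined over $K$. If $\#K\ge7$, we use the results of Gelfand, Kapranov and Zelevinsky [GKZ] to find a monomial of the discriminant whose exponents are all at most $6$. Alon's Combinatorial Nullstellensatz [Al] then applies (subsection 3.4). Over $\ff_3$ and $\ff_4$ we write down an equation, using the classical device of making a derivative a monomial (subsection 3.5). Over $\ff_5$ we use a sieve with explicit constants (subsection 3.6). It is organized by fibres, as in [EW], and it treats the points of large degree by Poonen's device of adding a $p$-th power [Po].

\subsection{A projection lemma; the surfaces $X$}

Let $R_e$ be the space of forms of degree $e$ in $t_0,t_1$ over $K$. We denote by $t$ an affine coordinate on $\bp^1$.

\st{Lemma 3.2.1.}{\it Let $Z=S(h_0,\dots,h_l)\subset\bp^N_K$ be a rational normal scroll with $l\le2$ and all $h_i\ge1$. If $7\le n\le N$, some linear projection defined over $K$ embeds $Z$ in $\bp^n$.}

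\st{Proof.} The linear forms on $Z$ are $\bigoplus R_{h_i}x_i$, where the $x_i$ are fibre coordinates. For $0\le i\le l+1$ put $y_i=t_1^{h_{i-1}-1}x_{i-1}+t_0^{h_i-1}x_i$, omitting the undefined terms. The $y_i$ span the linear forms on every fibre, so they embed $Z$ in $\bp^1\times\bp^{l+1}$. Thus the products $t_0y_i,t_1y_i$, of which there are at most eight, give an embedding. Use any $(n+1)$-dimensional space of linear forms containing them.\hh

\st{Lemma 3.2.2.}{\it For $n\ge8$ and any $K$, there is no $K$-gap with $0\le g\le d-n$.}

\st{Proof.} Write $d-g-1=2a+\lambda$ with $\lambda\in\{0,1\}$. On $S(a,a+\lambda)\subset\bp^{d-g}$ consider
$$a_0x_0^2+a_1x_0x_1+a_2x_1^2=0,\qquad \deg a_j=g+1+(j-1)\lambda.$$
A smooth divisor of this form is a non-degenerate curve of degree $d$ and genus $g$. In characteristic $\ne2$ take $a_1=0$ and $a_0a_2$ without multiple roots. In characteristic $2$ take $(a_0,a_1,a_2)=(t_0^{g+1-\lambda},t_1^{g+1},t_1t_0^{g+\lambda})$. The only point to be checked is then $t_1=x_0=0$, where $a_2$ has a simple zero. Now apply Lemma 3.2.1.\hh

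A {\it type} consists of integers $m\ge4$, $s\ge3$, $h$, $e_0$ and of {\it breaks} $b_1,\dots,b_s\in\{1,\dots,m-1\}$. We put
$$\lambda=\fl{s/2},\qquad\mu=\lceil s/2\rceil,\qquad e_j=e_0+\lambda j-\sum_i(j-b_i)_+\quad(0\le j\le m),$$
and we require $h>\mu$ and $e_0,e_m\ge0$. The sequence $(e_j)$ is concave, with first slope $\lambda$ and last slope $-\mu$. So $e_j\ge1$ for $0<j<m$. Let $c_b=\#\{i:b_i=b\}$.

For the distinct breaks $b$ choose pairwise coprime forms $\phi_b\in R_{c_b}$. Put $\phi=\prod\phi_b$ and $\Phi_j=\prod\phi_b^{(j-b)_+}$. We {\it define}
$$X:\ uw=\phi v^2\quad\text{in}\quad S(h-\lambda,h,h-\mu)\subset\bp^{3h+2-s},$$
where $u,v,w$ are the fibre coordinates. This is a conic bundle over $\bp^1$, with fibre class $F$ and sections $S_0=\{v=w=0\}$, $S_\infty=\{u=v=0\}$. Over a root of $\phi$ of multiplicity $c$ the fibre is a pair of lines. Their common point, the {\it node}, is a point of type $A_{c-1}$ on $X$ (smooth if $c=1$). Elsewhere $X$ is smooth. The hyperplane class is $H=S_0+S_\infty+hF$. With $x=v/u$, the form $dt\wedge dx/x$ shows that $K_X=-S_0-S_\infty-2F$.

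We consider the expressions
\begin{equation}
f=\sum_{j=0}^ma_j\Phi_jx^j,\qquad a_j\in R_{e_j}.\tag{3.2.1}
\end{equation}
They are sections of an invertible sheaf $L$, with the following local equations. On $u\ne0$ the coordinates are $(t,x)$ and the equation is $f$. On $w\ne0$ the coordinates are $(t,y)$, $y=1/(\phi x)$, and the equation is
$$f/(\Phi_mx^m)=\sum_ja_j\,y^{m-j}\prod_b\phi_b^{(b-j)_+}.$$
At a node over a root of $\phi_b$, with $v=1$, the equation is $f/(\Phi_bx^b)$. Up to a unit in each term, this is $\sum_{j\le b}a_ju^{b-j}+\sum_{j>b}a_jw^{j-b}$. For the divisor $C$ of $f$ we deduce three facts.

\medskip
(L1) $C$ cuts the divisors of $a_0$ and $a_m$ on $S_0$ and $S_\infty$. If these forms have only simple roots, $C$ is smooth along both sections.

(L2) Let $E$ be a component of the fibre over a point $\tau$. Put $I(E)=[0,m]$ if $\phi(\tau)\ne0$. If $\phi_b(\tau)=0$, put $I(E)=[0,b]$ for $E=E^-=\{w=0\}$ and $I(E)=[b,m]$ for $E=E^+=\{u=0\}$. Let $E^\circ\cong\mathbf G_m$ be the complement in $E$ of the two sections and the node. In suitable coordinates $(t,z)$ along $E^\circ$, the equation of $C$ is $\sum_ja_j(t)\omega_j(t)z^j$, where $\omega_j(\tau)\ne0$ exactly for $j\in I(E)$.

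(L3) $C$ misses the node over a root $\tau$ of $\phi_b$ if $a_b(\tau)\ne0$. If $\tau$ is a simple root, $C$ is singular at the node only if $a_{b-1},a_b,a_{b+1}$ all vanish at $\tau$.

\st{Lemma 3.2.3.}{\it Suppose that $C$ is smooth and misses the singular points of $X$, and that $7\le n\le3h+2-s$. Then $C$ projects isomorphically onto a non-degenerate curve in $\bp^n_K$ with}
\begin{equation}
d=e_0+e_m+hm,\qquad2g-2=(m-1)(d-hm)-2m+\sum_ib_i(m-b_i).\tag{3.2.2}
\end{equation}

\st{Proof.} The degrees of $L$ on $F,S_0,S_\infty$ are $m,e_0,e_m$. The section $f=a_0$ has divisor $e_0F+mS_\infty+\sum b_iE_i^+$, where $E_i^+$ lies over the $i$-th root of $\phi$ and $L\cdot E_i^+=m-b_i$. Hence
\begin{equation}
L^2=m(e_0+e_m)+\sum_ib_i(m-b_i).\tag{3.2.3}
\end{equation}
As $L$ is globally generated and $L^2>0$, the divisor $C$ is geometrically connected. Adjunction gives (3.2.2). Since $C\cdot F>H\cdot F$, no hyperplane contains $C$. Apply Lemma 3.2.1.\hh

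\subsection{Types whose degrees and genera cover $\mathcal D^n$}

We write $m=2r+\kappa$ as before. Let $\rho$ be the number of breaks $b$ with $c_b=1$.

\st{Proposition 3.3.1.}{\it Let $n\ge8$, $(d,g)\in\mathcal D^n$ and $g>d-n$. There is a type which satisfies (3.2.2), $3h+2-s\ge n$, and the following.

a) $s\le7$, and $h\ge4$ if $s\ge4$. There are integers $0\le\theta_1\le\theta_2\le\theta_3$ and $\theta_4=\dots=\theta_s\ge0$ with $\sum\theta_i(\theta_i+\kappa)<r(r+\kappa)$ and $b_i=r-\theta_i$, except that $b_1$ may be $m-(r-\theta_1)$ if $m$ is odd.

b) $e_m\ge r-2$; $e_j\ge r$ for $0<j<m$; and $e_j\ge e_m+\#\{i:b_i\ge j\}$ for $j\ge2$.

c) $e_r\ge(r-1)h+2$, with strict inequality if $m=5$.

d) $e_0\ge1$; $e_0\ge s$ if $m=5,7$; and $e_0>s$ if $m\ge8$.

e) If $\rho\ge3$, then $e_0\ge s+3$, and $e_m\ge2$ unless $m=5,7$. If $\rho=4$, then $s=4$, $e_0\ge11$ and $e_m\ge7$.}

\st{Proof.}{\it Step 1: the choice of $m,h,s$.} Let $m$ be least with $g\le\Gamma_m$; then $m\ge4$. Starting from $(h,s)=(k+1,s_0)$, make the moves
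$$\text{(I)}\ (h,s)\to(h,s-1)\ \text{ if }s\ge5,\qquad\text{(II)}\ (h,s)\to(h+1,s+3)\ \text{ if }s\le4.$$
All pairs reached satisfy $3h+2-s\ge n$, $h>\mu$ and the first sentence of a). Put $\Theta=2(G_m(h,s)-g)$. Stop at the first pair with $\Theta<r(r+\kappa)$. If at that pair $s=3$, $m$ is even and $\Theta$ is not a sum of three squares, make one {\it extra} move. By (2.2) and the definition of $\Gamma_m$ we end with $0\le\Theta<r(r+\kappa)$.

\medskip
{\it Step 2: the breaks.} Write $\Theta=\sum_{i=1}^s\theta_i(\theta_i+\kappa)$ with the $\theta_i$ as in a). For odd $m$, $\Theta$ is even; we use Gauss's theorem on three triangular numbers and take $\theta_4=\dots=\theta_s=0$. For even $m$ and $s\ge4$, we use the fact that $x^2+y^2+z^2+cw^2$ represents all non-negative integers when $1\le c\le7$ ([Rm]). Clearly $\theta_i<r$. Put $b_i=r-\theta_i$ and solve
$$e_0+e_m=d-hm,\qquad e_0-e_m=\sum_i(m-b_i)-\lambda m.$$
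For even $m$ the solution is integral, because $\sum b_i\equiv sr+\Theta\equiv d\pmod2$. For odd $m$ we make it integral by replacing $b_1$ with $m-b_1$ if necessary. Since $\sum b_i(m-b_i)=sr(r+\kappa)-\Theta$, formula (3.2.2) holds.

\medskip
{\it Step 3: the use of minimality.} Let $\Sigma=\sum\theta_i$. Let $\Sigma'=\Sigma-2\theta_1-1$ if $b_1$ was replaced, and $\Sigma'=\Sigma$ otherwise. Then $\theta_3-\kappa\le\Sigma'\le\Sigma\le\Theta/(1+\kappa)$. Put $\eta=2(g-G_{m-1}(h,s))$. The sum $\Theta+\eta$ is given by (2.3), and we obtain
\begin{equation}
\begin{aligned}
2e_0&=2(r-1)(h-\lambda)-2\lambda+2+\kappa(h+\mu)+\Theta+\Sigma'+\eta,\\
2e_m&=(m-2)(h-\mu)-2\mu+2+\Theta-\Sigma'+\eta,\\
2e_r&\ge2(r-1)h+2+\kappa(h+\mu-1)+\Theta-\Sigma+\eta.
\end{aligned}\tag{3.3.1}
\end{equation}
Denote by $(*)$ the case where $s=3$ and $m\ge7$ is odd. Outside $(*)$ we have $G_{m-1}(h,s)\le\Gamma_{m-1}<g$. In case $(*)$ we have $g\ge G_{m-2}(h,s)+1$, and $2G_{m-1}-2G_{m-2}=\Theta+\eta+2h$. Therefore
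\begin{equation}
\eta\ge2-\kappa\ \text{ outside }(*),\qquad\eta\ge1-h-\Theta/2\ \text{ in case }(*).\tag{3.3.2}
\end{equation}
If $s\ge6$, a move (II) has been made, so $\eta\ge2+(r-1)(r-2)$ for even $m$. Looking at the last move, we also see that for $s\ge6$ one of the following holds.

$(\alpha)$ It is an ordinary move (II), as it always is for $s=7$. Then $\Theta\ge2r$.

$(\beta)$ It is a move (I). Then $s=6$, $h\ge5$ and $\eta\ge2-\kappa+\fl{(m-1)^2/4}$.

$(\gamma)$ It is the extra move. Then $m$ is even, $r\ge3$, and $\Theta=7$ if $r=4$.

\medskip
{\it Step 4: the inequalities.} Part c) follows at once from (3.3.1) and (3.3.2).

For b), in case $(*)$ we get $2e_m\ge(m-3)(h-2)-3\ge2r-5$. Outside $(*)$ we get
\begin{equation}
2e_m\ge2r+2-2\mu+(\Theta-\Sigma)+(\eta-2+\kappa).\tag{3.3.3}
\end{equation}
This gives $e_m\ge r-2$ if $s\le6$. If $s=7$, one of the last two terms is at least $2$: the first if $m$ is odd, and the second if $m$ is even (then $r\ge3$ by $(\alpha)$). So $e_m\ge r-2$ always. Next, $e_0-e_m=r(\mu-\lambda)+\kappa\mu+\Sigma'\ge\mu-\lambda$. Hence $e_1\ge e_{m-1}=e_m+\mu\ge r$, and concavity gives the second assertion. Finally,
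\begin{equation}
e_j-e_m-\#\{i:b_i\ge j\}=\sum_i\big(m-\max(j,b_i+1)\big)-\lambda(m-j).\tag{3.3.4}
\end{equation}
For $j\ge2$, each term of the sum with $b_i\le r$ is at least $(m-j)/2$. The first two terms add up to at least $m-j$ in any case, since $b_1+b_2\le m$. So (3.3.4) is non-negative.

For d) and e), put $U=\Theta+\Sigma'+\eta$. The lower bounds for $h$ give these lower bounds for $2e_0-U$:
$$\begin{array}{c|c|c|c|c|c}
s=3&s=4&s=5&s=6&s=6,\ h\ge5&s=7\\ \hline
4r-4+5\kappa&4r-6+6\kappa&4r-6+7\kappa&2r-6+7\kappa&4r-8+8\kappa&4r-8+9\kappa
\end{array}$$
In case $(*)$ we use instead $2e_0\ge4r-1+\Theta/2+\Sigma'$, which gives d). Outside $(*)$ we have $U\ge2-2\kappa$, which gives d) for $s\le5$. Let $s\ge6$. If $m$ is even, Step 3 gives $U\ge4$, and $U\ge14$ for $r\ge4$. If $m$ is odd, then $U\ge4$ in case $(\beta)$ and $U\ge6$ in case $(\alpha)$; note that $\Theta=4$ forces $(\theta_1,\theta_2,\theta_3)=(0,1,1)$ and $\Sigma'\ge1$. The table now gives d).

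Let $\rho\ge3$. Then $b_1,b_2,b_3$, and $b_4$ if $s\ge4$, are distinct. If $s=3$, we have $\Theta+\Sigma'\ge8$ for even $m$, and $\Theta\ge2$, $\Sigma'\ge0$ for odd $m$. If $s\ge4$, we have $r\ge4$, $U\ge22$ for even $m$, and $r\ge3$, $U\ge10$ for odd $m$. The claims on $e_0$ follow from the bounds just used. The case $m=4$ does not occur. If $m=6$, then $s=3$ and $e_m\ge2$ by (3.3.3). If $m\ge8$, then $e_m\ge2$ by b). Lastly, if $\rho=4$, then $s=4$, $m\ge7$, $h-\mu\ge2$ and $\Theta-\Sigma\ge5$. So $2e_m\ge2(m-2)-\kappa+5\ge14$.\hh

In the next three subsections we fix a type given by Proposition 3.3.1. We call it {\it realizable over $K$} if the $\phi_b$ and the $a_j$ can be chosen over $K$ so that $C$ is smooth and misses the singular points of $X$.

\subsection{Fields with at least seven elements}

We use two known results.

1) ([Al], Theorem 1.2.) Suppose that a polynomial over $K$ contains a monomial of maximal total degree whose exponents are all less than $\#K$. Then it is non-zero at some $K$-point.

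2) ([GKZ], Ch.~10, Theorems 1.2 and 1.4.) Let $\mathcal A$ be the set of lattice points of a lattice polygon, with one variable $a_\xi$ for each $\xi\in\mathcal A$. The principal $\mathcal A$-determinant $E_{\mathcal A}$ is, up to sign, a product of positive powers of the discriminants of the faces. Among these are the irreducible integral equation $\Delta_{\mathcal A}$ of the dual of the toric surface, and the variables $a_\xi$ of the vertices. Suppose that a generic height function induces a triangulation $T$ into triangles of area $1/2$. Then the corresponding initial term of $E_{\mathcal A}$ is $\pm\prod a_\xi^{n_\xi}$, where $n_\xi$ is the number of triangles of $T$ containing $\xi$.

Let $l_j=\sum_i(j-b_i)_+$, and let $\Pi$ be the convex polygon with lattice points
$$\mathcal A=\{(l_j+i,j):0\le j\le m,\ 0\le i\le e_j\}.$$

\st{Lemma 3.4.1.}{\it $\Pi$ has a triangulation as in 2) with all $n_\xi\le6$.}

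\st{Proof.} Choose distinct numbers $\delta_j\in(0,1/2)$ with $\delta_j>\delta_{j'}$ whenever $e_j>e_{j'}$. Give $(l_j+i,j)$ the height $Mj^2+(i-\delta_j)^2$, with $M$ large. Each triangle of the lower convex hull has a unit segment of one row as its base, and a point of an adjacent row as its apex. Between two adjacent rows, the triangles are ordered by the slopes $2i+1-2\delta_j$ of their bases. So the bases alternate between the two rows, beginning with the longer one, until one row is exhausted.

A point which is not the right end of its row therefore lies, in each of the two adjacent strips, on at most two bases and is at most once an apex. The right end of row $j$ lies on at most one base in each strip. It is the apex over $e_{j'}-e_j\le4$ segments of a longer adjacent row $j'$, over at most one segment of an equally long row, and over none of a shorter row. By concavity, if one adjacent row is longer, the other is shorter. In all cases $n_\xi\le6$.\hh

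\st{Proposition 3.4.2.}{\it The type is realizable over every field with $\#K\ge7$.}

\st{Proof.} We take $\phi_b=(t-\tau_b)^{c_b}$, at first with indeterminates $\tau_b$. Let $R=\bz[(\tau_b)]$, and write $a_j=\sum a_{j,i}t^i$.

\medskip
{\it Step 1: a smooth family.} In this proof we renumber so that $b_1\le\dots\le b_s$. Start with the Hirzebruch surface of index $\lambda$ over $R$, with coordinates $(t,x)$. Put $y_0=1/x$ and $y_i=y_{i-1}/(t-\tau_{b_i})$, and blow up successively the sections $y_{i-1}=t-\tau_{b_i}=0$. We obtain a smooth projective family $\mathcal Y$ over $R$. At the $i$-th step subtract $m-b_i$ times the exceptional divisor from the divisor of $f$. This is possible, since the equation after $i$ steps is
$$\sum_ja_j\,y_i^{m-j}\prod_{l\le i}(t-\tau_{b_l})^{(b_l-j)_+}\prod_{l>i}(t-\tau_{b_l})^{(j-b_l)_+}.$$
So the $f$ are sections of an invertible sheaf on $\mathcal Y$.

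Where the $\tau_b$ are distinct, the fibre $Y$ is the minimal resolution of $X$, with the pull-back of $L$. Where all $\tau_b=0$, it is the minimal resolution of the toric surface of $\Pi$, with the system spanned by the monomials of $\mathcal A$. In both cases the system contracts a chain of $c_b-1$ $(-2)$-curves for each break $b$. It also contracts $S_\infty$ if $e_m=0$, and it embeds the resulting normal surface. In the first case this is read from the local equations of subsection 3.2. In the second it is the very ampleness of lattice polygons.

\medskip
{\it Step 2: the discriminant.} In characteristic zero the duals of these embedded surfaces are hypersurfaces, since a rational surface of positive sectional genus is not developable. By the Euler characteristic count, the members of a general pencil on $Y$ have $c_2(Y)+3L^2+2K_Y\cdot L$ ordinary double points in all. The member containing a chain of length $c_b-1\ge1$ accounts for $c_b$ of them. If $e_m=0$, the member containing $S_\infty$ accounts for $\mu$. Each remaining double point gives one point of the dual. So the duals have the same degree in the two cases.

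Let $\Delta\in R[(a_{j,i})]$ be the irreducible equation of the dual of the generic fibre. At geometric points of $\operatorname{Spec}R$, of any characteristic, it has two properties.

(i) If $f$ is singular at a point where the system generates the $1$-jets, then $\Delta(f)=0$. Indeed, such pairs (point, $f$) form a vector bundle over an open subset of the integral scheme $\mathcal Y$, and $\Delta$ vanishes at its generic point.

(ii) If $f$ defines a smooth divisor on $Y$, then $\Delta(f)\ne0$. Indeed, the locus of singular members is closed in $\operatorname{Spec}R[(a_{j,i})]$ and contains the generic point of $\{\Delta=0\}$.

Let $\Delta_0$ be the value of $\Delta$ when all $\tau_b=0$. By (i) and the equality of degrees, it is an integer multiple of $\Delta_{\mathcal A}$. By (ii) and Bertini's theorem it is non-zero modulo every prime. Thus $\Delta_0=\pm\Delta_{\mathcal A}$.

\medskip
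{\it Step 3: a rational point.} Put $D=\Delta\cdot a_{m,0}\prod_ba_b(\tau_b)$. When all $\tau_b=0$, the added factors become the variables of distinct vertices of $\Pi$. So this specialization $D_0$ divides $E_{\mathcal A}$. By 2) and Lemma 3.4.1, $D_0$ contains a monomial with coefficient $\pm1$ and with all exponents at most $6$.

Rescaling $t$ shows that $D$ is homogeneous for the weights $1$ of $\tau_b$ and $-l_j-i$ of $a_{j,i}$. The coefficient of our monomial in $D$ is therefore a homogeneous polynomial in the $\tau_b$, hence the constant $\pm1$. Give the $\tau_b$ distinct values in $K$; there are at most four of them. As $D$ is homogeneous in the $a_{j,i}$, result 1) yields $f$ over $K$ with $D(f)\ne0$.

The divisor $C$ of $f$ misses the nodes by (L3), and it misses $S_\infty$ if $e_m=0$. At all other points of $X$ the system generates the $1$-jets. So $C$ is smooth by (i).\hh

\subsection{The fields $\ff_3$ and $\ff_4$}

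Let $K$ be finite of characteristic $p\in\{2,3\}$. We define a set $J$ of exponents. For $m=4$ let $J=\{0,3,4\}$. For $m=6$ let $J=\{0,3,6\}$ if $p=2$, and $J=\{0,3,4,6\}$ if $p=3$. For other $m$, let $J$ consist of the multiples of $p$ in $[0,m]$, together with $m$ if $p\nmid m$, and with $m-1$ if $p\mid m$.

Exactly one element $j_*$ of $J$ is prime to $p$, and all breaks are at most $j_*$. For a break $b$, let $\nu(b)$ be the largest element of $J$ not exceeding $\min(b+1,j_*)$. Then $|\nu(b)-b|\le1$. Let $J'=J\setminus\{0,j_*,m\}$ and
$$\psi_0=\prod_{0<\nu(b)\le b<j_*}\phi_b,\qquad\psi_j=\prod_{\nu(b)>j}\phi_b\quad(j\in J').$$
Note that $\psi_0=1$ for $m=4,6$.

\st{Lemma 3.5.1.}{\it Let $\phi$ be squarefree and $a_j=0$ for $j\notin J$. Suppose that:

1) $a_0=\psi_0z_0$, the forms $z_0$ and $a_m$ are squarefree, and $z_0a_ma_{j_*}$ is prime to $\phi$;

2) at each root of $a_{j_*}$ exactly one of $a_0,a_m$ vanishes, and all $a_j$ with $j\in J'$ vanish;

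3) for $j\in J'$, $a_j$ is divisible by $\psi_j$ and is prime to every $\phi_b$ with $\nu(b)=j$.

\noindent Then $C$ is smooth.}

\st{Proof.} The two sections are covered by (L1). The nodes are covered by (L3), since $a_{\nu(b)}$ is prime to $\phi_b$. For a component $E$ over $\tau$, consider the set of $j\in I(E)$ with $a_j(\tau)\ne0$. If it has one element, $C$ misses $E^\circ$. If it contains $j_*$, the $z$-derivative of the equation in (L2) is a non-zero monomial on $E^\circ$, so $C$ is smooth there.

One of these cases always occurs. For a smooth fibre this follows from 2). Over a root of $\phi_b$, the set contains $j_*$ for $E^+$, and also for $E^-$ if $b=j_*$. If $b<j_*$, the set for $E^-$ is $\{\nu(b)\}$ when $\nu(b)\le b$, and it is $\{0\}$ when $\nu(b)=b+1$.\hh

\st{Proposition 3.5.2.}{\it The type is realizable over $\ff_3$ and over $\ff_4$.}

\st{Proof.} There are at most four distinct breaks, and at most two of them have $c_b\ge2$. The line $\bp^1_K$ has at least four rational points, three closed points of degree $2$, and eight of each larger degree. Take for the $\phi_b$ distinct irreducible forms. Call a closed point {\it free} if $\phi$ does not vanish there. There are at least $4-\rho$ free points of degree $1$, one of degree $2$, and six of each larger degree. By Proposition 3.3.1 b) and d),
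$$\deg z_0=e_0-\deg\psi_0\ge0,\qquad e_j-\deg\psi_j\ge e_m\quad(j\in J').$$

{\it Case $j_*=m$.} We choose $z_0$ and $a_m$ squarefree, coprime and supported on free points. If $\rho\le2$ this is possible for all degrees; when both degrees are $2$, one of the forms uses two free rational points. If $\rho\ge3$ it is possible by Proposition 3.3.1 e). For $j\in J'$ at most three breaks have $\nu(b)=j$, so some linear form is prime to the corresponding $\phi_b$. Let $a_j$ be $a_m\psi_j$ times a power of that form.

{\it Case $j_*<m$.} Now $m\ne5,7$, so $\deg z_0\ge1$. Suppose first that $\rho\le3$, and let the linear form $\ell$ define a free point. Take $z_0=\ell z$, where $z$ and $a_m$ are constant or irreducible and are prime to $\ell\phi$; they may coincide. If one of them has degree $1$, then $\rho\le2$ by Proposition 3.3.1 e), and a second free rational point is available. Let $a_{j_*}$ and the $a_j/\psi_j$, $j\in J'$, be powers of $\ell$. The exponents are positive, because $e_m\ge1$ for $m\ge6$ and $J'$ is empty for $m=4$.

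If $\rho=4$, both $\deg z_0$ and $e_m$ are at least $7$. Choose irreducible forms $\ell_2,\ell_3$ of degrees $2,3$. Take $z_0=\ell_2\ell_3z$, with $z$ and $a_m$ irreducible and prime to $\ell_2\ell_3$. Replace the powers of $\ell$ by forms $\ell_2^a\ell_3^b$ with $a,b\ge1$, which exist in every degree $\ge7$.

In each case Lemma 3.5.1 applies.\hh

\subsection{The field $\ff_5$}

\st{Proposition 3.6.1.}{\it The type is realizable over $\ff_5$.}

\st{Proof.} Take the $\phi_b$ irreducible and distinct. At least two rational points are not roots of $\phi$. So we can fix coprime forms $a_0,a_m$, constant or irreducible, and prime to $\phi$. By (L1), $C$ is smooth along $S_0\cup S_\infty$. We choose $a_1,\dots,a_{m-1}$ independently and uniformly at random, and we show that $C$ is singular with probability less than $1$.

Choose $j\in\{r-1,r\}$ with $5\nmid j(m-j)$, taking $j=r$ if $r\le3$. Put $\beta=e_j$. For $r\ge4$, Proposition 3.3.1 c) gives $\beta\ge e_r-\lambda\ge\min(3r-2,4r-5)\ge2r+2$. Using c) also for $r\le3$, we get $\beta\ge m+1$ always. If $\beta\le9$, then either $r=2$, or $r=h=s=3$. In both of these cases there are at most three distinct breaks.

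We need two estimates. Let $\tau$ be a closed point of degree $\delta$, let $Q=5^\delta$, and let $E$ be a component of its fibre. Let $p_E$ be the probability that $C$ is singular somewhere on $E^\circ$.

Suppose that $2\delta\le r+1$. Then the $1$-jets of $a_1,\dots,a_{m-1}$ at $\tau$ are uniformly distributed. The restriction of the equation to $E$ is non-zero. So a singular point of degree $\nu$ over $\tau$ requires $2\nu\le\#I(E)-1$. In that case $I(E)$ contains at least $\max(2,2\nu-1)$ consecutive random coefficients. The restriction has a double zero at the given point with probability at most $Q^{-\max(2,2\nu-1)}$. Given this, the $t$-derivative vanishes there with probability $Q^{-\nu}$. Hence
\begin{equation}
p_E\le(Q-1)Q^{-3}+\sum_{\nu\ge2}Q^{1-2\nu}/\nu<Q^{-2}.\tag{3.6.1}
\end{equation}
For $Q=5$ the middle expression is less than $0.0362$.

Now let $\delta$ be arbitrary. Suppose that $I(E)$ contains $i\notin\{0,m\}$ and $i'\in\{0,m\}$ with $a_{i'}(\tau)\ne0$ and $5\nmid i-i'$. Fix all coefficients except $a_i$. The equation in (L2), divided by $\omega_iz^i$, has at most $\#I(E)-1$ critical points on $E^\circ$, and they do not depend on $a_i$. A singularity at one of them prescribes the $1$-jet of $a_i$ at $\tau$. Hence
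\begin{equation}
p_E\le(\#I(E)-1)\,5^{-\min(2\delta,\,e_i+1)}.\tag{3.6.2}
\end{equation}
For smooth fibres this applies with $i=j$. For $E^-$ and $E^+$ it applies with $i=1$ and $i=m-1$.

\medskip
{\it Step 1: rational points and roots of $\phi$.} A smooth rational fibre contributes at most $0.0362$. A singular one contributes a further $0.0362+5^{-3}=0.0442$, for its second component and its node. A root of $\phi$ of degree $\ge2$ contributes at most $\max(2/625,\,m5^{-r-1})+5^{-6}<0.0442$. So the total is at most $0.394$, and it is at most $0.350$ if $\beta\le9$.

\medskip
{\it Step 2: the other points with $2\le\delta<\beta$.} There are $10$ closed points of degree $2$, $40$ of degree $3$, and at most $5^\delta/\delta$ of degree $\delta$. If (3.6.1) does not apply, then $m\le4\delta-3$. So the points with $2\delta\le\beta+1$ contribute at most
$$5\cdot10\cdot5^{-4}+9\cdot40\cdot5^{-6}+4\sum_{\delta\ge4}5^{-\delta}<0.112.$$
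If $r\ge3$, (3.6.1) applies to $\delta=2$ and the bound becomes $0.048$. By induction on $\beta\ge5$, there are at most $1.35\cdot5^{\beta-1}/(\beta-1)$ closed points with $2\le\delta<\beta$ (for $\beta=5$ there are $200$). Each one with $2\delta>\beta+1$ contributes at most $m5^{-\beta-1}$. Together these contribute at most $0.054$.

\medskip
{\it Step 3: the other points, with $\delta\ge\beta$.} We work on the open set where $t\ne\infty$, $\phi\ne0$ and $x\ne0,\infty$. There $C$ is defined by $\hat f=f/(\Phi_jx^j)$, whose constant term in $x$ is $a_j(t)$. Write $a_j=a+q^5$, where $a$ and $q$ are independent uniform polynomials of degrees $\le\beta$ and $\le\fl{\beta/5}$.

The locus $\hat f_x=0$ does not depend on $a_j$ and contains no fibre. So it has at most $m$ components. On a given component, $\hat f_t$ vanishes identically for at most one value of the derivative $a'$. Thus $Z=\{\hat f_x=\hat f_t=0\}$ is finite, except with probability at most $m5^{\fl{\beta/5}-\beta}<0.007$.

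The set $Z$ does not depend on $q$. Its equations $\Phi_jx^{j+1}\hat f_x$ and $\phi\Phi_jx^j\hat f_t$ are sections of the globally generated sheaves $L$ and $L+(s-1)F$. So, when it is finite, $Z$ has at most $\zeta=L^2+(s-1)m$ geometric points. A closed point of $Z$ over a point $\tau$ of degree $\ge\beta$ lies on $C$ for at most one $q$. The contribution of this step is therefore at most
$$0.007+\fl{\zeta/\beta}\,5^{-\fl{\beta/5}-1}.$$

By (3.2.3), $L^2=m(e_r+e_{m-r})-\sum(r-\theta_i)^2$. Also $e_{m-r}\le e_r-\kappa$. Hence
$$\zeta\le2me_r+(s-1-\kappa)m-\sum_i(r-\theta_i)^2.$$
If $r=2$, at most three $\theta_i$ are non-zero. The last sum is then at least $4s-9$, and $\zeta<12\beta$. If $r=s=3$, then $\beta\ge8$ and $\zeta<14\beta$; for $m=7$ we use that $\sum\theta_i(\theta_i+1)<12$ forces the last sum to be at least $9$. If $\beta\ge10$, we use $e_r\le\beta+3$ and $m<\beta$. They give $\zeta/\beta<2\beta+10$, and $(2\beta+10)5^{-\fl{\beta/5}-1}\le38/125$.

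\medskip
Adding the contributions, we find:
$$\begin{array}{l|ccc|c}
&\text{Step 1}&\text{Step 2}&\text{Step 3}&\text{total}\\ \hline
\beta\le9,\ r=2&0.350&0.166&0.447&0.963\\
\beta\le9,\ r=3&0.350&0.102&0.527&0.979\\
\beta\ge10&0.394&0.166&0.311&0.871
\end{array}$$
So some choice gives a smooth $C$.\hh

\subsection{Conclusion}

Let $K\ne\ff_2$ and $(d,g)\in\mathcal D^n$. If $g\le d-n$, use Lemma 3.2.2. Otherwise take the type of Proposition 3.3.1. It is realizable over $K$ by Proposition 3.4.2, 3.5.2 or 3.6.1, and Lemma 3.2.3 gives the required curve. The Main Theorem is proved.\hh

\section{Further developments and comments; gaps over $\ff_2$}

\st{Proof of Theorem 2.2 i).} Let $n=3k+1$, $k\ge61$. Choose $c\in\{0,\dots,5\}$ with $c\equiv k+1\pmod2$, such that neither
$$c^2+220k\qquad\text{nor}\qquad c^2+220k+8k^2$$
is a square. There are three candidates, and each expression is a square for at most one of them. For a large integer $r$ define $d$ and $g$ by
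\begin{equation}
d=4kr-k+1+c,\qquad2g-2+d=4kr^2+2cr-56.\tag{4.1}
\end{equation}
By (2.5), $g=G_{2r}(k+1,4)-28=\pi_k(d,n)-28$. So $(d,g)\in D_1^n$. Suppose that $C\subset\bp^n$ is a non-degenerate curve over $\ff_2$ with these invariants. We obtain a contradiction for infinitely many $r$. The geometry takes place over $\overline{\ff}_2$.

\medskip
{\it Step 1: a surface through $C$.} Fix $l$ with $\binom{l+3}3>5kl^2+2$. Apply Theorem 1.1 to the $l$-th Veronese image of $C$. For large $r$ it bounds the Hilbert function: $h_C(l)\le2+l^2d^2/2g\le2+5kl^2$. A variety $V$ of dimension $\ge3$ has $h_V(l)\ge\binom{l+3}3$. So, if $V\supset C$, some form of degree $l$ over $\ff_2$ vanishes on $C$ but not on $V$. Cutting repeatedly and passing to components, we find an integral surface $S\supset C$ in a finite list independent of $r$.

For large $r$, $C$ lies neither in the singular locus of $S$ nor in a different conjugate of $S$. So $S$ is defined over $\ff_2$, and $C$ lifts isomorphically to its minimal resolution $Y$. Let $H$ be the hyperplane class on $Y$ and $\sigma=H^2$. For some $a$ the divisor $aH-K_Y$ is effective, so $K_Y\cdot C\le ad$ for large $r$. The Hodge index theorem gives $2g-2\le d^2/\sigma+ad$. Hence $\sigma\le4k$ for large $r$.

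\medskip
{\it Step 2: the structure of $Y$.} A general hyperplane gives an integral curve on $Y$, of arithmetic genus $\gamma$, say. Since $n>\sigma/2+1$, Clifford's theorem shows that $H$ is non-special on it. Thus $n\le\sigma+1-\gamma$. This implies $K_Y\cdot H<0$ and $4\gamma-4-\sigma\le3\sigma-4n\le-4$.

Suppose that $N=K_Y+H$ is not nef. Then it is negative on an extremal ray. By [Mo], such a ray comes from a $(-1)$-curve, a $\bp^1$-bundle structure, or $Y=\bp^2$. No $(-1)$-curve has $H$-degree $0$, and $\sigma>4$. So $Y$ is a {\it scroll}, that is, a $\bp^1$-bundle with fibres of $H$-degree $1$.

Suppose that $N$ is nef. Then $0\le N^2=K_Y^2+4\gamma-4-\sigma$. So the ruled surface $Y$ has $K_Y^2\ge4$ and is rational. From $K_Y^2\le9$ we get $N^2\le5$ and $\gamma\ge(\sigma-5)/4>7$. Riemann-Roch gives $h^0(N)\ge\gamma$. If $N^2>0$, a member of $|N|$ is numerically connected and so has $p_a\ge0$. But $p_a(N)=N^2+2-\gamma<0$. Hence $N^2=0$.

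The moving part of $|N|$ then has square $0$ and defines a fibration over $\bp^1$, with fibre $F$. We have $N\cdot F=0$, so $K_Y\cdot F<0$. Therefore $F\cong\bp^1$, $H\cdot F=2$ and $N\equiv(\gamma-1)F$. Put $h=\gamma+1$. The surface $Y$ is obtained from a $\bp^1$-bundle by $s=8-K_Y^2=4h-\sigma$ blow-ups. The inequalities $\sigma\le4k$ and $n\le\sigma+1-\gamma$ become $4(h-k)\le s\le3(h-k)+1$. So
$$(h,s)=(k,0),\quad(k,1)\quad\text{or}\quad(k+1,4).$$
Let $E_i$ be the total transforms of the exceptional curves. The classes $\epsilon_i=E_i-F/2$ have square $-1$ and are orthogonal to each other, to $H$ and to $F$. Expanding $C$ in the basis $H,F,\epsilon_i$, we find that the genus formula in (3.2.2) holds with $m=C\cdot F$ and $b_i=C\cdot E_i$. Put $y=m-2r$.

\medskip
{\it Step 3: scrolls.} On a scroll, the degree $a$ of $C$ on a fibre satisfies
$$2g-2+2d=a(2d+\sigma+2\gamma-2-\sigma a).$$
By (4.1), the left side is a quadratic polynomial in $r$ of discriminant $4(c^2+220k+8k^2)$. It is therefore irreducible over $\bq$. So the discriminant of the equation in $a$ is not a square in $\bq[r]$. By Hilbert's irreducibility theorem, the $r$ for which there is an integer solution have density zero. Only finitely many pairs $(\sigma,\gamma)$ occur.

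\medskip
{\it Step 4: the case $h=k$.} Put $b=b_1$ if $s=1$, and $b=0$ if $s=0$. The genus formula becomes $b(m-b)-m=ky^2-cy-56$. With $e=4k-1$ and $z=r-1$, this is
$$e(2b-m)^2+(ey-2z-2c)^2=4q(z),\qquad q(z)=e(z^2+55)+(z+c)^2.$$
The discriminant of $q$ is $-4e(c^2+220k)$. Choose a large prime $\ell$ modulo which both $-e$ and $c^2+220k$ are non-residues. Then $q$ has a simple root modulo $\ell$. So, for $r$ in a suitable class modulo $\ell^2$, the prime $\ell$ divides $q(z)$ exactly once. The left side has even $\ell$-adic valuation. Thus this case does not occur for $r$ in that class.

\medskip
{\it Step 5: the case $(h,s)=(k+1,4)$.} With $\theta_i=C\cdot\epsilon_i=b_i-m/2$, the genus formula becomes
$$ky^2-cy+\theta_1^2+\theta_2^2+\theta_3^2+\theta_4^2=56.$$
We have $k-c\ge56$, and $\sum\theta_i^2\ge1$ if $y$ is odd. Hence $y=0$, and the $\theta_i$ are integers. The only expression of $56$ as a sum of four squares is $0+4+16+36$. So the $|\theta_i|$ are $0,2,4,6$.

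A component $E$ of a reducible fibre has $K_Y\cdot E=-H\cdot E\le0$. So it is a $(-1)$-curve, or a $(-2)$-curve contracted by $H$. In the second case its class is $\pm\epsilon_i\pm\epsilon_j$ with $i\ne j$, and hence $C\cdot E\ge2$. This is impossible, because $C$ is embedded in $\bp^n$. Consequently there are four reducible fibres, each with two components. They are distinguished by the values $0,2,4,6$ of $|C\cdot E-m/2|$.

The fibration is determined by $K_Y+H$, so it is defined over $\ff_2$. Frobenius preserves $C$, so it fixes each of the four fibres. But a curve of genus zero over $\ff_2$ has only three rational points. This is a contradiction.

\medskip
Thus (4.1) is an $\ff_2$-gap for all $r$ in the class of Step 4, outside a set of density zero.\hh

\st{Proof of Theorem 2.2 ii).} By Lemma 3.2.2 we may assume $g>d-n$. In the proof of Proposition 3.3.1, make the move (I) when $s\ge6$ and the move (II) when $s\le5$. Since $s_0\ne4$, we get $s\in\{3,5,6,7,8\}$ and $h>\mu$. Step 2, the formulas (3.3.1) and (3.3.2), and the estimate of (3.3.4) are unchanged. They give $2e_m\ge(m-3)(h-\mu)-4$ and $0\le e_0-e_m\le sm$. As $d=e_0+e_m+hm$, we have $e_m\ge43$ once $d$ exceeds an absolute constant.

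Attach the three rational points of $\bp^1$ to $b_1,b_2,b_3$. If $s>3$, attach a closed point of degree $s-3\ge2$ to $b_4$. Let $\phi_b$ define the points attached to the value $b$. We apply Lemma 3.5.1.

If $j_*<m$, proceed as in the case $\rho=4$ of Proposition 3.5.2, with irreducible forms of degrees $6$ and $7$ in place of $\ell_2,\ell_3$. This works because every integer $\ge43$ is $6a+7b$ with $a,b\ge1$.

If $j_*=m$, take $z_0,a_m$ irreducible and distinct, and put $a_j=a_m\psi_jz_j$ for $j\in J'$. If $\nu(b_i)\ne j$ for some $i\le3$, let $z_j$ be a power of the linear form attached to $b_i$. Otherwise $b_1,b_2,b_3\in\{j-1,j\}$ and $m-j\ge3$. Then (3.3.4) gives
$$\deg z_j\ge\big(\tfrac32+\tfrac s2-\lambda\big)(m-j)-3.$$
So $\deg z_j\ge2$, and $\deg z_j\ge3$ if $s=5$. We can therefore take $z_j$ irreducible and prime to $\phi$. Lemma 3.2.3 finishes the proof.\hh

We close with two comments.

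1) Section 4 of [P] conjectures that $D_1^n$ is the right non-lacunary domain. It places the pairs with $2n<d<d_1(n)$ and $\alpha_{\lceil n/3\rceil}(d,n)<g\le A(d,n)$ in the lacunary one. By Lemma 2.1 and the Main Theorem, none of these pairs is a gap when $n\ge8$ and $K\ne\ff_2$. So the conjectured boundary has to be raised in these degrees.

2) We have not treated $n\le7$ over finite fields, nor the pairs above $\mathcal D^n$. Over $\ff_2$ we have not determined all the gaps in $\mathcal D^n$ when $n\equiv1\pmod3$, and finitely many triples $(n,d,g)$ with $n\not\equiv1\pmod3$ remain undecided.

\end{document}
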